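\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caH}{\mathcal H}
\newcommand{\caI}{\mathcal I}
\newcommand{\caJ}{\mathcal J}
\newcommand{\caP}{\mathcal P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbC}{\mathbb C}
\newcommand{\Uo}{\mathrm U(1)}
\newcommand{\PDz}{\mathcal{PD}_0(G)}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sAd}{\widehat{\operatorname{Ad}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\QAut}{\operatorname{QAut}}
\newcommand{\SPT}{\operatorname{SPT}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\bg}{\mathbf g}
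\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}

\title{A short construction of the invariant of two-dimensional fermionic SPT phases with on-site finite group symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata constructed an invariant of SPT phases of two-dimensional lattice fermions with a finite on-site symmetry group.
We give a short, self-contained construction of the same invariant, as an obstruction class on the von Neumann algebra of a single cone.
\end{abstract}

\section{Introduction}\label{introsec}

Symmetry protected topological (SPT) phases go back to Gu and Wen \cite{GW1}.
One takes the symmetric Hamiltonians with a unique gapped ground state that can be connected to a trivial one when the symmetry is ignored, and asks which of them are connected by symmetric gapped paths.
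For a finite on-site symmetry group $G$, invariants were constructed by Bourne and Ogata \cite{BO} for fermion chains, by Ogata \cite{O1} and Sopenko \cite{S1} for two-dimensional spin systems, and by Ogata \cite{O2} for two-dimensional fermions.
The last one takes values in a set $\PDz$, a doubled version of the set predicted in \cite{BM,WG}.
Ogata later removed the doubling under an additional CRT symmetry \cite{O3}, and Kubota obtained an undoubled index from a spectrum of invertible systems \cite{Ku}.
This paper gives a simpler proof of the main theorem of \cite{O2}.

We first describe the setting, which is that of \cite{O2}.
Fix an even number $d\ge2$.
Let $\caA$ be the $C^*$-algebra generated by mutually anticommuting self-adjoint unitaries $e_{x,\mu}$, where $x\in\bbZ^2$ and $0\le\mu<d$.
This is the self-dual CAR algebra of \cite{O2}, with $e_{(x_1,x_2),\mu}=\sqrt2\,B(\delta_{(dx_1+\mu,x_2)})$.
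It is graded by declaring the generators odd, and $\partial A\in\bbZ_2$ denotes the degree of a homogeneous element $A$.
The generators at the sites of $X\subset\bbZ^2$ generate a subalgebra $\caA_X$, whose elements are called local if $X$ is finite.
The trace-preserving conditional expectation $\Pi_X:\caA\to\caA_X$ deletes every monomial with a factor outside $X$.
We put $\Lambda_n=[-n,n]^2\cap\bbZ^2$.

A real orthogonal representation $U$ of the finite group $G$ on $\mathbb R^d$ defines the symmetry
\[
\beta_g(e_{x,\mu})=\sum_\nu U(g)_{\nu\mu}\,e_{x,\nu}.
\]
Let $\pi_0$ be the Fock representation with creation operators $\psi^*_{x,\mu}=\frac12(e_{x,2\mu}+ie_{x,2\mu+1})$, $0\le\mu<d/2$.
Its vacuum state $\omega^{(0)}$ is the unique ground state of the on-site interaction $\Phi_p(\{x\})=2\sum_\mu[\psi^*_{x,\mu},\psi_{x,\mu}]$.

An interaction $\Phi$ assigns an even self-adjoint element $\Phi(Z)\in\caA_Z$ to each finite set $Z\subset\bbZ^2$.
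It is $\beta$-invariant if every $\Phi(Z)$ is.
If it is uniformly bounded and of finite range, it generates a dynamics whose generator is $\delta_\Phi=i\sum_Z[\Phi(Z),\,\cdot\,]$ on local elements.
A ground state is a state $\omega$ with $-i\omega(A^*\delta_\Phi(A))\ge0$ on the domain of $\delta_\Phi$.
In its GNS representation the dynamics is generated by a positive operator $H$ that annihilates the cyclic vector.

\begin{defn}
Let $\caP_{UG}$ be the set of uniformly bounded finite range interactions $\Phi$ that have exactly one ground state $\omega_\Phi$, and for which the spectrum of $H$ misses $(0,\gamma)$ for some $\gamma>0$, called a gap.
\end{defn}

By uniqueness, $\omega_\Phi$ is even, and it is $\beta$-invariant if $\Phi$ is.

\begin{defn}\label{pathdef}
We write $\Phi_0\sim\Phi_1$ if the two interactions are joined by a path $\Phi(s)\in\caP_{UG}$, $s\in[0,1]$, with the following properties.
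\begin{enumerate}
\item Each $s\mapsto\Phi(Z;s)$ is $C^1$. The range of $\Phi(s)$ and the norms of $\Phi(Z;s)$ and $\dot\Phi(Z;s)$ are bounded uniformly in $Z$ and $s$.
\item The interactions $\Phi(s)$ have a common gap $\gamma>0$.
\item For some $0<\eta<1$, the function $s\mapsto\omega_{\Phi(s)}(A)$ is differentiable whenever $\|A-\Pi_{\Lambda_n}A\|=O(e^{-n^\eta})$.
\end{enumerate}
We write $\Phi_0\sim_\beta\Phi_1$ if the path can be chosen $\beta$-invariant.
The set $\caP_{SL\beta}$ consists of the $\beta$-invariant $\Phi\in\caP_{UG}$ with $\Phi\sim\Phi_p$.
Its connected components under $\sim_\beta$ are the SPT phases.
\end{defn}

Definition 1.3 of \cite{O2} adds uniformity conditions on the derivatives in 1 and 3.
We never use them, so our results hold with or without them.

\section{Main result}\label{mainsec}

The set $\PDz$ is built from cochains on $G$ with values in $\bbZ_2\oplus\bbZ_2$ or $\Uo\oplus\Uo$, where $g$ exchanges the two summands when $a(g)=1$, for a homomorphism $a:G\to\bbZ_2$.
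The following notation absorbs this twist.
Label the summands $+$ and $-$ of \cite{O2} by $j=1$ and $j=0$ in $\bbZ_2$.
An \emph{arrow} is a pair $\bg=(j,g)\in\bbZ_2\times G$, with source $j+a(g)$ and target $j$.
Arrows compose by
\[
(j,g)\,(j+a(g),h)=(j,gh).
\]
An $n$-cochain $f=(f^j)_{j\in\bbZ_2}$ is then a function of $n$ composable arrows: $f(\bg_1,\dots,\bg_n)=f^j(g_1,\dots,g_n)$, where $j$ is the target of $\bg_1$.
The twisted differentials $d_a$ of \cite{O2} become the usual ones:
\begin{align*}
dm(\bg,\bh)&=m(\bh)-m(\bg\bh)+m(\bg),\\
d\sigma(\bg,\bh,\bk)&=\frac{\sigma(\bh,\bk)\,\sigma(\bg,\bh\bk)}{\sigma(\bg\bh,\bk)\,\sigma(\bg,\bh)},\\
dc(\bg,\bh,\bk,\bl)&=\frac{c(\bh,\bk,\bl)\,c(\bg,\bh\bk,\bl)\,c(\bg,\bh,\bk)}{c(\bg\bh,\bk,\bl)\,c(\bg,\bh,\bk\bl)},
\end{align*}
written additively for $\bbZ_2$-valued cochains and multiplicatively for $\Uo$-valued ones.

\begin{defn}
Consider triples $(c,\kappa,a)$, where $a:G\to\bbZ_2$ is a homomorphism, $\kappa$ is a $\bbZ_2$-valued $2$-cochain, $c$ is a $\Uo$-valued $3$-cochain, and
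\begin{equation}\label{cocycle}
d\kappa=0,\qquad dc(\bg,\bh,\bk,\bl)=(-1)^{\kappa(\bg,\bh)\kappa(\bk,\bl)}.
\end{equation}
Two triples $(c,\kappa,a)$ and $(c',\kappa',a')$ are equivalent if $a=a'$ and there are a $\bbZ_2$-valued $1$-cochain $m$ and a $\Uo$-valued $2$-cochain $\sigma$ with
\begin{equation}\label{equiv}
\begin{split}
\kappa'&=\kappa+dm,\\
c'(\bg,\bh,\bk)&=(-1)^{\kappa(\bg,\bh)m(\bk)+m(\bg)\kappa'(\bh,\bk)}\,d\sigma(\bg,\bh,\bk)\,c(\bg,\bh,\bk).
\end{split}
\end{equation}
The set of equivalence classes is $\PDz$.
\end{defn}

This is an equivalence relation, because the move $(m,\sigma)$ followed by $(m',\sigma')$ is the move given by $m+m'$ and $(-1)^{m(\bg)m'(\bh)}\sigma\sigma'$.

\begin{thm}\label{mainthm}
There is an index $\Phi\mapsto\ind(\omega_\Phi)\in\PDz$ on $\caP_{SL\beta}$ such that $\Phi_0\sim_\beta\Phi_1$ implies $\ind(\omega_{\Phi_0})=\ind(\omega_{\Phi_1})$.
It coincides with the index defined in \cite{O2}.
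\end{thm}

The proof in \cite{O2} applies the symmetry to a half-plane and undoes the resulting excitation by automorphisms of $\caA$.
This requires a graded version of the homogeneity theorem of Kishimoto, Ozawa and Sakai \cite{KOS}, a translation of the Majorana generators along the cut, and a procedure for shrinking supports.
One must then check that none of the auxiliary choices affects the result.

We avoid these steps by working in the von Neumann algebra $M$ of one cone.
A \emph{$g$-wall} is an isomorphism that acts as the identity near one edge of the cone and as $\beta_g$ near the other.
The split property writes $M$ as a tensor product of two edge algebras and a type I algebra between them.
To construct a wall, one only has to identify two graded type I algebras.
This is possible after adding at most one Majorana generator, and the number needed is $a(g)$.
Automorphisms of a graded type I algebra are inner in the graded sense, so walls are unique up to inner automorphisms.
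Composing walls therefore produces unitaries, whose degrees are $\kappa$ and whose associativity defect is $c$.
The definition involves only the GNS representation restricted to the cone, which makes the invariance almost immediate.

Several of these ideas are known in other settings.
Extracting a cocycle from a truncated symmetry is the method of Else and Nayak \cite{EN}, on which \cite{S1} builds and to which \cite{O1,O2} are closely related.
The pair $(c,\kappa)$ is a graded form of the obstruction of Connes, Jones and Sutherland \cite{Co,J,Su}, and (\ref{cocycle}) is the equation of Gu and Wen \cite{GW2}.
Walls are analogues of M\"uger's twisted sectors \cite{Mu}; see \cite{KVW} for symmetry defects in spin systems.
For the split property see \cite{DL}, and for its use with cones see \cite{NO,S2}.
The two kinds of graded type I algebras already appear for fermion chains in \cite{Ma,BO}.
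What we add is a direct construction of walls from the split property, and the resulting short proof.
We do not address the removal of the doubling or the completeness of the index.

Section \ref{autosec} contains the locality estimates and Section \ref{splitsec} the split property.
We construct the index in Section \ref{indexsec} and prove its invariance in Section \ref{stabilitysec}.
Section \ref{compsec} identifies it with the index of \cite{O2}, and is the only part that depends on that paper.
Appendix \ref{gravn} fixes notation and proves elementary facts about graded von Neumann algebras.
Appendix \ref{autoapp} proves automorphic equivalence, which \cite{O2} states as an adaptation of \cite{MO}.

\section{Automorphic equivalence}\label{autosec}

Put $F(r)=(1+r)^{-5}$.
This function is summable over $\bbZ^2$ and satisfies $\sum_zF(|x-z|)F(|z-y|)\le CF(|x-y|)$.
Here and below, $C$ denotes constants that may change from line to line.
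A time-dependent interaction $\Psi(Z,t)$, continuous in $t\in[0,1]$, is \emph{admissible} if
\begin{equation}\label{adm}
\sum_{Z\ni x,y}\|\Psi(Z)\|\le CF(|x-y|),\qquad\text{where }\|\Psi(Z)\|=\sup_t\|\Psi(Z,t)\|.
\end{equation}
Let $\Psi_X$ consist of the terms of $\Psi$ with $Z\subset X$.
For finite $\Lambda$, the Hamiltonian $H_\Lambda(t)=\sum_{Z\subset\Lambda}\Psi(Z,t)$ generates automorphisms $\tau^\Lambda_{t,s}=(\tau^\Lambda_{s,t})^{-1}$ with
\[
\partial_t\tau^\Lambda_{t,s}(A)=\tau^\Lambda_{t,s}\bigl(i[H_\Lambda(t),A]\bigr),\qquad
\partial_s\tau^\Lambda_{t,s}(A)=-i[H_\Lambda(s),\tau^\Lambda_{t,s}(A)].
\]
We use the Lieb--Robinson bound for fermions \cite[Theorem 3.1]{NSY}, \cite{BP}.
There are constants $C,v>0$, independent of $\Lambda$, such that
\begin{equation}\label{LR}
\|[\tau^\Lambda_{t,s}(A),B]\|\le Ce^{v|t-s|}\|A\|\|B\|\sum_{x\in X,\,y\in Y}F(|x-y|)
\end{equation}
for local $A\in\caA_X$ and $B\in\caA_Y$, at least one of which is even.
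As usual, it follows that $\tau^\Lambda_{t,s}$ converges strongly, uniformly in $s,t$, to graded automorphisms $\tau^\Psi_{t,s}$ that obey the same bound.
For a uniformly bounded time-independent interaction of finite range, (\ref{LR}) holds at all times, even with $e^{-r}F(r)$ in place of $F(r)$.

On even elements, the contraction $B\mapsto\frac12(B+e_{y,\mu}Be_{y,\mu})$ deletes the monomials containing $e_{y,\mu}$.
Composing these maps gives $\|B-\Pi_{Y^c}B\|\le\sum_{y\in Y,\mu}\|[B,e_{y,\mu}]\|$.
Hence, for even local $A\in\caA_Z$ and any set $Y$,
\begin{equation}\label{LR2}
\|(\id-\Pi_{Y^c})\tau^\Psi_{t,s}(A)\|\le Ce^{v|t-s|}\|A\|\sum_{z\in Z,\,y\in Y}F(|z-y|).
\end{equation}

Let $\QAut$ be the set of automorphisms $\alpha=\tau^\Psi_{1,0}$ with $\Psi$ admissible, and let $\QAut_\beta$ be the subset for which $\Psi$ can be chosen $\beta$-invariant.
Both are groups, as one sees by reversing, reparametrizing and concatenating time.
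Once $\Psi$ is fixed, we write $\alpha_X=\tau^{\Psi_X}_{1,0}$.
This automorphism preserves $\caA_X$ and is the identity on $\caA_{X^c}$.

\begin{thm}\label{auto}
If $\Phi_0\sim\Phi_1$, then $\omega_{\Phi_1}=\omega_{\Phi_0}\circ\alpha$ for some $\alpha\in\QAut$.
If $\Phi_0\sim_\beta\Phi_1$, one can take $\alpha\in\QAut_\beta$.
\end{thm}

The proof is in Appendix \ref{autoapp}.
It follows that for $\Phi\in\caP_{SL\beta}$ the ground state belongs to
\[
\SPT=\{\omega=\omega^{(0)}\circ\alpha\mid\alpha\in\QAut,\ \omega\circ\beta_g=\omega\text{ for all }g\in G\}.
\]

A \emph{sector} is the set of nonzero lattice points whose argument lies in a half-open arc $[\theta_-,\theta_+)$ of positive length less than $\pi$.
We write $J\Subset S$ if the closure of the arc of $J$ lies in the interior of the arc of $S$.
Two subsets $X,Y$ of $\bbZ^2$ are \emph{remote} if $\sum_{x\in X,\,y\in Y}F(|x-y|)<\infty$.
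This holds when the directions of their nonzero points are a positive angle apart, since then $|x|+|y|\le C|x-y|$.

The next lemma is the only property of $\QAut$ that we need.
It is a form of the factorization property of \cite{O1,NO}.

\begin{lem}\label{cut}
Let $\alpha=\tau^\Psi_{1,0}\in\QAut$, and let $X_1,\dots,X_n$ be disjoint subsets of $X\subset\bbZ^2$.
For each $k$, let $Y_k\subset X_k$ be remote from $X\setminus X_k$.
Then there is an even unitary $u\in\caA_X$ such that, for every $k$,
\[
\Ad(u)\circ\alpha_X=\alpha_{X_k}\quad\text{on }\caA_{Y_k}.
\]
\end{lem}

\begin{proof}
Let $\tau$ be generated by $\Psi_X$ and $\tau'$ by $\sum_k\Psi_{X_k}$.
Put $\Delta=\Psi_X-\sum_k\Psi_{X_k}$, $Y=\bigcup_kY_k$ and $\sigma_s=\tau'_{s,1}\tau_{1,s}$.
For local $A$,
\begin{equation}\label{duhamel}
\sigma_s(A)=A+i\int_s^1\sum_Z\sigma_r\bigl([\tau_{r,1}(\Delta(Z,r)),A]\bigr)\,dr.
\end{equation}
Indeed, this follows by differentiation in finite volume, and passes to the limit by (\ref{LR}) and dominated convergence.

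If $\Delta(Z)\ne0$, then $Z$ meets $X\setminus X_k$ for every $k$.
So by (\ref{LR2}) and (\ref{adm}), the series
\[
K(r)=\sum_Z(\id-\Pi_{Y^c})\,\tau_{r,1}(\Delta(Z,r))
\]
converges uniformly, being dominated by
\[
C\sum_k\sum_{x\in X\setminus X_k}\sum_{y\in Y_k}\sum_zF(|x-z|)F(|z-y|)<\infty.
\]
Thus $K(r)\in\caA_X$ is even, self-adjoint and continuous in $r$.
Even elements of $\caA_{Y^c}$ commute with $\caA_Y$.
For local $A\in\caA_Y$, equation (\ref{duhamel}) therefore reads
\[
\partial_s\sigma_s(A)=-i[\sigma_s(K(s)),\sigma_s(A)].
\]
Its solution is $\sigma_s(A)=u_sAu_s^*$, where the even unitaries $u_s\in\caA_X$ solve $\partial_su_s=-i\sigma_s(K(s))u_s$ with $u_1=1$.
At $s=0$ we get $\tau_{1,0}=\tau'_{1,0}\circ\Ad(u_0)$ on $\caA_Y$.
Take $u=\tau'_{1,0}(u_0)^*$.
\end{proof}

\section{Split property of sector algebras}\label{splitsec}

Fix $\omega=\omega^{(0)}\circ\alpha\in\SPT$.
Its GNS representation $\pi=\pi_0\circ\alpha$ is irreducible, and the Hilbert space $\caH$ is graded by the parity operator $\Gamma$.
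Put $M_X=\pi(\caA_X)''$.
Since $\omega$ is invariant, $\beta_g$ extends to a graded automorphism of $\caB(\caH)$ that preserves every $M_X$.
We denote it by $\beta_g$ again.

Fix a sector $S$.
For $J\Subset S$, the set $S\setminus J$ consists of two sectors, $J_-$ on the clockwise side of $J$ and $J_+$ on the counterclockwise side.
We use the terminology of Appendix \ref{gravn}.
In particular, $\caB_0$ and $\caB_1$ are the two graded type I algebras of Lemma \ref{typeI}.

\begin{prop}\label{split}
For any sectors $J\Subset J'\Subset S$ there is a decomposition
\[
M_S=P_-\hot N\hot P_+
\]
with $N\cong\caB_0$, $N\subset M_{J'}$ and $M_{J'_\pm}\subset P_\pm\subset M_{J_\pm}$.
\end{prop}

\begin{proof}
Choose $K$ with $J\Subset K\Subset J'$, and put $\lambda=\alpha^{-1}\in\QAut$, so that $\pi\lambda=\pi_0$.
We apply Lemma \ref{cut} three times.

First take $X=J'$, $X_\pm=J'\cap J_\pm$ and $Y_\pm=J'\cap K_\pm$.
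We obtain an even unitary $v\in\caA_{J'}$ such that $\sigma=\Ad(v)\lambda_{J'}$ maps $\caA_{Y_\pm}$ into $\caA_{J_\pm}$.
The automorphism $\sigma$ preserves $\caA_{J'}$ and is the identity on the generators outside $J'$.
Hence the algebras
\[
P_\pm=\pi\sigma(\caA_{K_\pm})'',\qquad N=\pi\sigma(\caA_K)''
\]
supercommute, generate $M_S$, and satisfy the stated inclusions.

Next, $K$ is remote from the complement of $J'$, so $\lambda_{J'}=\Ad(u)\lambda$ on $\caA_K$ for an even unitary $u$.
Thus $N$ is conjugate under $\pi(vu)$ to $\pi_0(\caA_K)''$, which is isomorphic to $\caB_0$.
By Lemma \ref{tensor}(i), $M_S=N\hot(P_-\vee P_+)$.

Finally, choose disjoint sectors $L_\pm\Supset J_\pm$.
There is an even unitary $w$ with $\Ad(w)\alpha(\caA_{J_\pm})\subset\caA_{L_\pm}$.
The graded type I factor $\Ad(\pi_0(w)^*)\bigl(\pi_0(\caA_{L_+})''\bigr)$ then contains $P_+$ and supercommutes with $P_-$.
Lemma \ref{tensor}(i) gives $P_-\vee P_+=P_-\hot P_+$.
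\end{proof}

We also need to add one Majorana generator to a sector.
Let $e=e_{0,d-1}$, a generator at the origin, and put $\Cl_0=\bbC$ and $\Cl_1=\bbC+\bbC\pi(e)$.
For a graded subalgebra $Q\subset M_S$ and $j\in\bbZ_2$, set
\[
Q^j=Q\vee\Cl_j=Q\hot\Cl_j.
\]
The second equality is Lemma \ref{tensor}(i) for the matrix algebra $M_{\{0\}}$.

The algebra $M_S^j$ is central.
Indeed, an even element of $M_S^j$ commutes with all the generators that were not used to define $M_S^j$.
If it lies in the center, it therefore commutes with $\pi(\caA)$ and is a scalar.
By Proposition \ref{split} and Lemmas \ref{tensor}(ii) and \ref{typeI},
\begin{equation}\label{splitj}
M_S^j=P_-\hot N^j\hot P_+,\qquad N^j=(P_-\vee P_+)^c\cong\caB_j,
\end{equation}
where the supercommutant is taken in $M_S^j$.

\section{The $\PDz$-valued index}\label{indexsec}

We keep $\omega$ and $S$ fixed.
We show that walls exist and are essentially unique, and then read off the index from their composition.

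\subsection{Walls}

\begin{defn}
Let $g\in G$ and $J\Subset S$.
A \emph{$g$-wall located in $J$} is a graded isomorphism $\rho:M_S^k\to M_S^j$, for some $j,k\in\bbZ_2$, such that
\[
\rho=\id\ \text{ on }M_{J_-},\qquad\rho=\beta_g\ \text{ on }M_{J_+}.
\]
\end{defn}

Any finitely many walls are located in a common $J\Subset S$.
When the composition of a $g$-wall and an $h$-wall is defined, it is a $gh$-wall.
The inverse of a $g$-wall is a $g^{-1}$-wall.

\begin{lem}\label{unique}
Let $\rho:M_S^k\to M_S^j$ be a $g$-wall located in $J$, and let $J\Subset J'\Subset S$.
\begin{description}
\item[(i)] We have $\rho(M_J^k)\subset M_{J'}^j$.
\item[(ii)] If $g=1$, then $k=j$ and $\rho=\sAd(u)$ for a homogeneous unitary $u\in M_{J'}^j$.
\end{description}
\end{lem}

\begin{proof}
Use (\ref{splitj}) for the pair $J\Subset J'$.
The algebra $M_J^k$ supercommutes with $M_{J_\pm}$, and $\rho(M_{J_\pm})=M_{J_\pm}\supset P_\pm$.
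So $\rho(M_J^k)\subset N^j\subset M_{J'}^j$, which is (i).

If $g=1$, then $\rho$ is the identity on $P_\pm$, and hence maps $N^k\cong\caB_k$ onto $N^j\cong\caB_j$.
By Lemma \ref{typeI}, $k=j$ and $\rho=\sAd(u)$ on $N^j$ for a homogeneous unitary $u\in N^j$.
Both maps are the identity on $P_\pm$, so they agree on $M_S^j$.
\end{proof}

\begin{prop}\label{exist}
There is a homomorphism $a:G\to\bbZ_2$ such that a $g$-wall $M_S^k\to M_S^j$ exists if and only if $k=j+a(g)$.
In that case it can be located in any prescribed $J\Subset S$.
\end{prop}

\begin{proof}
Choose $I\Subset J\Subset J'\Subset S$.
Proposition \ref{split}, applied to $I\Subset J$ and to $J\Subset J'$, gives
\[
M_S=P_-\hot N\hot P_+=\tilde P_-\hot\tilde N\hot\tilde P_+,\qquad
\tilde P_\pm\subset M_{J_\pm}\subset P_\pm\subset M_{I_\pm}.
\]
Both $P_-$ and $\beta_g(P_+)$ are tensor factors of $M_S$.
They supercommute, because they lie in $M_{I_-}$ and $M_{I_+}$.
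By Lemma \ref{tensor}(iii),
\[
M_S=P_-\hot N_g\hot\beta_g(P_+),\qquad N_g=(P_-\vee\beta_g(P_+))^c.
\]
Since $\beta_g$ preserves $M_{J_+}$, we have $\tilde P_+\subset\beta_g(P_+)$.
Also $\tilde P_-\subset P_-$.
Therefore
\[
M_I\subset N_g\subset\tilde N.
\]
As a tensor factor of $M_S$, the algebra $N_g$ is central and is the range of a normal conditional expectation.
Restricting this expectation to the type I factor $\tilde N$ shows that $N_g$ is a direct sum of type I factors, by Tomiyama's theorem (see Appendix \ref{gravn}).
Since it contains $M_I$, it is infinite-dimensional and has an odd unitary.
So Lemma \ref{typeI} gives $N_g\cong\caB_{a(g)}$ for some $a(g)\in\bbZ_2$.

For each $j$ there is now a graded isomorphism $\phi:N^{j+a(g)}\to N_g^j$, because both algebras are isomorphic to $\caB_{j+a(g)}$.
Then
\[
\id\hot\phi\hot\beta_g:\ P_-\hot N^{j+a(g)}\hot P_+\longrightarrow P_-\hot N_g^j\hot\beta_g(P_+)
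\]
is a $g$-wall $M_S^{j+a(g)}\to M_S^j$ located in $J$.

If $\rho$ and $\rho'$ are $g$-walls onto $M_S^j$, then $\rho^{-1}\rho'$ is a $1$-wall, so they have the same domain by Lemma \ref{unique}(ii).
This proves the ``only if'' part, and shows that $a(g)$ does not depend on our choices.
Composing walls gives $a(gh)=a(g)+a(h)$.
\end{proof}

\subsection{Derivation of an element of $\PDz$}

For each arrow $\bg=(j,g)$, choose a $g$-wall $\rho_\bg:M_S^{j+a(g)}\to M_S^j$.
For composable arrows, $\rho_\bg\rho_\bh\rho_{\bg\bh}^{-1}$ is a $1$-wall.
By Lemma \ref{unique}(ii) there are homogeneous unitaries $u_{\bg,\bh}\in M_S^j$ with
\begin{equation}\label{udef}
\rho_\bg\rho_\bh=\sAd(u_{\bg,\bh})\,\rho_{\bg\bh}.
\end{equation}
They are unique up to phases, because $M_S^j$ is central.
Put $\kappa(\bg,\bh)=\partial u_{\bg,\bh}$.
For homogeneous $B$, equation (\ref{udef}) says
\begin{equation}\label{comm}
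\rho_\bg\rho_\bh(B)\,u_{\bg,\bh}=(-1)^{\kappa(\bg,\bh)\partial B}\,u_{\bg,\bh}\,\rho_{\bg\bh}(B).
\end{equation}
Expanding $\rho_\bg\rho_\bh\rho_\bk$ in the two possible ways and using centrality again, we find phases $c(\bg,\bh,\bk)\in\Uo$ with
\begin{equation}\label{cdef}
\rho_\bg(u_{\bh,\bk})\,u_{\bg,\bh\bk}=c(\bg,\bh,\bk)\,u_{\bg,\bh}\,u_{\bg\bh,\bk}.
\end{equation}

\begin{lem}
The triple $(c,\kappa,a)$ satisfies (\ref{cocycle}).
\end{lem}

\begin{proof}
Taking degrees in (\ref{cdef}) gives $d\kappa=0$.
Put
\[
V=\rho_\bg\rho_\bh(u_{\bk,\bl})\,\rho_\bg(u_{\bh,\bk\bl})\,u_{\bg,\bh\bk\bl},\qquad
V'=u_{\bg,\bh}\,u_{\bg\bh,\bk}\,u_{\bg\bh\bk,\bl}.
\]
Applying (\ref{cdef}) three times, beginning with the first two factors of $V$, gives
\[
V=c(\bh,\bk,\bl)\,c(\bg,\bh\bk,\bl)\,c(\bg,\bh,\bk)\,V'.
\]
Applying (\ref{cdef}) to the last two factors instead, then (\ref{comm}), and then (\ref{cdef}), gives
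\[
V=c(\bg,\bh,\bk\bl)\,(-1)^{\kappa(\bg,\bh)\kappa(\bk,\bl)}\,c(\bg\bh,\bk,\bl)\,V'.\qedhere
\]
\end{proof}

\subsection{Well-definedness}

\begin{lem}\label{choices}
The class of $(c,\kappa,a)$ in $\PDz$ does not depend on the choice of the $\rho_\bg$ and $u_{\bg,\bh}$.
\end{lem}

\begin{proof}
Multiplying $u_{\bg,\bh}$ by a phase $\sigma(\bg,\bh)$ multiplies $c$ by $d\sigma$.
By Lemma \ref{unique}(ii), any other walls have the form $\rho'_\bg=\sAd(v_\bg)\rho_\bg$ with homogeneous unitaries $v_\bg$.
For these we may take
\[
u'_{\bg,\bh}=v_\bg\,\rho_\bg(v_\bh)\,u_{\bg,\bh}\,v_{\bg\bh}^*.
\]
With $m(\bg)=\partial v_\bg$ we get $\kappa'=\kappa+dm$.
By (\ref{cdef}) and (\ref{comm}),
\begin{align*}
&\rho'_\bg(u'_{\bh,\bk})\,u'_{\bg,\bh\bk}\\
&\quad=(-1)^{m(\bg)\kappa'(\bh,\bk)}\,v_\bg\,\rho_\bg(v_\bh)\,\rho_\bg\rho_\bh(v_\bk)\,\rho_\bg(u_{\bh,\bk})\,u_{\bg,\bh\bk}\,v_{\bg\bh\bk}^*\\
&\quad=(-1)^{m(\bg)\kappa'(\bh,\bk)+\kappa(\bg,\bh)m(\bk)}\,c(\bg,\bh,\bk)\,
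v_\bg\,\rho_\bg(v_\bh)\,u_{\bg,\bh}\,\rho_{\bg\bh}(v_\bk)\,u_{\bg\bh,\bk}\,v_{\bg\bh\bk}^*.
\end{align*}
The product of unitaries in the last line is $u'_{\bg,\bh}u'_{\bg\bh,\bk}$.
This is the relation (\ref{equiv}).
\end{proof}

We denote this class by $\ind_S(\omega)$.
Its definition uses only the graded algebras $M_S\hot\Cl_j$ and the map $\pi:\caA_S\to M_S$.
Consequently,
\begin{equation}\label{local}
\ind_S(\omega)\text{ depends only on the unitary equivalence class of }\pi|_{\caA_S}.
\end{equation}

\begin{lem}
The class $\ind_S(\omega)$ does not depend on $S$.
\end{lem}

\begin{proof}
Any two sectors are linked by a chain of inclusions, so it suffices to compare $S$ with a sector $S'\subset S$.
Take $J\Subset J'\Subset S'$, and choose the walls $\rho_\bg$ for $S$ to be located in $J$.
They preserve $M_{S'\setminus J}$.
By Lemma \ref{unique}(i), applied to $\rho_\bg$ and to its inverse, $\rho_\bg$ therefore maps $M_{S'}^{j+a(g)}$ onto $M_{S'}^j$.
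So the $\rho_\bg$ restrict to walls for $S'$.
By Lemma \ref{unique}(ii), the unitaries $u_{\bg,\bh}$ lie in $M_{S'}^j$.
Thus $S$ and $S'$ give the same triple $(c,\kappa,a)$.
\end{proof}

\begin{defn}
For $\omega\in\SPT$ we set $\ind(\omega)=\ind_S(\omega)\in\PDz$, where $S$ is any sector.
\end{defn}

\section{Stability}\label{stabilitysec}

Together with Theorem \ref{auto}, the following result proves the first assertion of Theorem \ref{mainthm}.

\begin{thm}
If $\omega\in\SPT$ and $\alpha\in\QAut_\beta$, then $\ind(\omega\circ\alpha)=\ind(\omega)$.
\end{thm}

\begin{proof}
Choose disjoint sectors $S_0$ and $X$, and a sector $S_1\Subset X$.
Since $\alpha_X$ commutes with $\beta$, the state $\omega\circ\alpha_X$ lies in $\SPT$.
Its GNS representation $\pi\alpha_X$ equals $\pi$ on $\caA_{S_0}$.
By Lemma \ref{cut}, it is unitarily equivalent to $\pi\alpha$ on $\caA_{S_1}$.
So (\ref{local}) gives
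\[
\ind_{S_0}(\omega)=\ind_{S_0}(\omega\circ\alpha_X)=\ind_{S_1}(\omega\circ\alpha_X)=\ind_{S_1}(\omega\circ\alpha).\qedhere
\]
\end{proof}

\section{Comparison with Ogata's index}\label{compsec}

It remains to prove the second assertion of Theorem \ref{mainthm}.
We recall the definition from \cite[Section 5]{O2}, for the ground state $\omega$ of an interaction in the class considered there.
We write $\epsilon=+1$ for $j=1$ and $\epsilon=-1$ for $j=0$.

Fix $0<\theta<\pi/2$, and let $C_R$ and $C_L=-C_R$ be the cones given by $C_R=\{x\mid x_1\ge4,\ |x_2|\le x_1\tan\theta\}$.
Let $\beta_g^U$ act as $\beta_g$ on the sites with $x_2\ge1$ and trivially elsewhere.
Let $T$ shift each generator on the row $x_2=0$ to the next generator on its right, and fix all other generators.
Ogata's data are a homomorphism $a:G\to\{0,1\}$ and, for each arrow $\bg=(j,g)$, an automorphism
\[
\gamma_\bg=\beta_g^U\,\eta_{\bg,L}^{-1}\,\eta_{\bg,R}^{-1}\,T^{-a(g)\epsilon}.
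\]
Here $\eta_{\bg,L}$ and $\eta_{\bg,R}$ are graded automorphisms supported in $C_L$ and $C_R$.
They are chosen so that $\gamma_\bg$ is implemented in $\pi$ by a homogeneous unitary $W_\bg$, whose degree is called $b(\bg)$.
One has
\[
\gamma_\bg\gamma_\bh\gamma_{\bg\bh}^{-1}=\zeta^L_{\bg,\bh}\,\zeta^R_{\bg,\bh},
\]
with graded automorphisms supported in $C_L$ and $C_R$.
The automorphism $\zeta^R_{\bg,\bh}$ is implemented by a homogeneous unitary $U_{\bg,\bh}$, denoted $\mathbb I\otimes u_R^\epsilon(g,h)$ in \cite{O2}, of degree $\kappa_R(\bg,\bh)$.
Phases $c_R$ are defined by
\begin{equation}\label{ogata}
W_\bg U_{\bh,\bk}W_\bg^*\,U_{\bg,\bh\bk}=c_R(\bg,\bh,\bk)\,U_{\bg,\bh}\,U_{\bg\bh,\bk}.
\end{equation}
Her index, in the normal form of \cite[Lemma 2.4]{O2}, is the class of $(\tilde c,\kappa_R,a)$, where
\[
\tilde c(\bg,\bh,\bk)=(-1)^{b(\bg)\kappa_R(\bh,\bk)}\,c_R(\bg,\bh,\bk).
\]

\begin{prop}
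The class of $(\tilde c,\kappa_R,a)$ is $\ind(\omega)$.
\end{prop}

\begin{proof}
Take sectors $J\Subset S$ in the right half-plane whose arcs contain $[-\theta,\theta]$ in their interiors.
The shift $T$ maps the algebra generated by $\caA_S$ and $e$ onto $\caA_S$.
Hence $\Ad(W_\bg)$ restricts to a graded isomorphism $\rho_\bg:M_S^{j+a(g)}\to M_S^j$.
It is the identity on $M_{J_-}$ and equals $\beta_g$ on $M_{J_+}$, so it is a $g$-wall.
In particular, $a$ is the homomorphism of Proposition \ref{exist}.

Let $u_{\bg,\bh}$, $\kappa$ and $c$ be derived from these walls.
For homogeneous $u$, put $u^\sharp=(i\Gamma)^{\partial u}u$.
Then
\[
(uv)^\sharp=u^\sharp v^\sharp,\qquad\Ad(u^\sharp)=\sAd(u),\qquad
W_\bg u^\sharp W_\bg^*=(-1)^{b(\bg)\partial u}(W_\bg uW_\bg^*)^\sharp.
\]
By (\ref{udef}), $u_{\bg,\bh}^\sharp$ implements $\zeta^R_{\bg,\bh}$ on the generators of $M_S^j$.
It also does so on the remaining generators, where both act trivially.
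Since $\pi$ is irreducible, we can choose the phase of $u_{\bg,\bh}$ so that $U_{\bg,\bh}=u_{\bg,\bh}^\sharp$.
Then $\kappa=\kappa_R$, and (\ref{ogata}) becomes (\ref{cdef}) with $c=\tilde c$.
\end{proof}

\appendix

\section{Graded von Neumann algebras}\label{gravn}

All Hilbert spaces are separable, all subalgebras are unital graded von Neumann subalgebras, and $P\vee Q$ is the von Neumann algebra generated by $P$ and $Q$.
Homogeneous elements $A,B$ \emph{supercommute} if $AB=(-1)^{\partial A\,\partial B}BA$.
For $P\subset M$, the \emph{supercommutant} $P^c$ is spanned by the homogeneous elements of $M$ that supercommute with all homogeneous elements of $P$.
For a homogeneous unitary $u$ we put
\[
\Ad(u)(B)=uBu^*,\qquad\sAd(u)(B)=(-1)^{\partial u\,\partial B}uBu^*.
\]
Then $\sAd(uv)=\sAd(u)\sAd(v)$, and $\rho\,\sAd(u)=\sAd(\rho(u))\,\rho$ for graded isomorphisms $\rho$.

We call $M$ \emph{central} if the even elements of its center are scalars.
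In that case $M^c=\bbC$, because an odd $A\in M^c$ satisfies $AA^*=-A^*A$.
So $\sAd(u)$ determines $u\in M$ up to a phase.

Let $P$ and $Q$ act on $\caH_P$ and $\caH_Q$, with gradings implemented by self-adjoint unitaries $\Gamma_P$ and $\Gamma_Q$.
The graded tensor product $P\hot Q$ is generated by the operators $p\hot q=p\Gamma_P^{\partial q}\otimes q$ (see, e.g., \cite{BO}).
Up to canonical isomorphism it is associative, commutative and independent of the faithful normal representations used.
In particular, graded isomorphisms can be tensored.
For subalgebras $P,Q\subset M$ we write $M=P\hot Q$ if $p\hot q\mapsto pq$ extends to an isomorphism onto $M$, and we then call $P$ a \emph{tensor factor}.

We may use the GNS representations of faithful even normal states, with cyclic vectors $\xi_P$ and $\xi_Q$.
Compression to $\caH_P\otimes\xi_Q$ and to $\xi_P\otimes\caH_Q$ then gives graded normal conditional expectations $E_P$ and $E_Q$ from $P\hot Q$ onto $P$ and $Q$.
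Both preserve the vector state $\varphi$ of the cyclic vector $\xi_P\otimes\xi_Q$.

We use one classical theorem, due to Tomiyama \cite{T} (see also \cite[IV.2.2]{Bl}): the range of a normal conditional expectation on a type I factor is a direct sum of type I factors.

\begin{lem}\label{tensor}
\begin{description}
\item[(i)] If $N\subset\caB(\caH)$ is a graded type I factor and $Q$ supercommutes with $N$, then $N\vee Q=N\hot Q$. Hence $P\vee Q=P\hot Q$ for all $P\subset N$.
\item[(ii)] If $M=P\hot Q$ is central, then $P$ and $Q$ are central and $P^c=Q$.
\item[(iii)] If $P$ and $Q$ are supercommuting tensor factors of a central $M$, then $M=P\hot(P\vee Q)^c\hot Q$.
\end{description}
\end{lem}

\begin{proof}
(i) Write $\caH=\caH_1\otimes\caH_2$ with $N=\caB(\caH_1)\otimes1$.
The grading operator factorizes as $\Gamma_1\otimes\Gamma_2$, with self-adjoint unitaries $\Gamma_1$ and $\Gamma_2$.
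For homogeneous $q\in Q$, the operator $(\Gamma_1^{\partial q}\otimes1)q$ commutes with $N$, so $q=\Gamma_1^{\partial q}\otimes q'$.
The map $q\mapsto q'$ is a faithful normal graded representation, and $N\vee Q$ is the graded tensor product by definition.

(ii) An even central element of $P$ or $Q$ is central in $M$, which proves the first claim.
Let $y\in P^c$ be homogeneous.
After subtracting $E_Q(y)$ we may assume $E_Q(y)=0$, and must show $y=0$.
For homogeneous $q,q'\in Q$, the element $E_P(qyq')$ of $P$ supercommutes with $P$.
So it is a scalar, namely $\varphi(qyq')=\varphi(qE_Q(y)q')=0$.
Thus $\varphi(pqyq'p')=0$ for all $p,p'\in P$, and $y=0$ by cyclicity.

(iii) By (ii), $M=P\hot P^c=Q\hot Q^c$.
Put $N=P^c\cap Q^c$, and let $E$ be a graded normal conditional expectation of $M$ onto $P^c$.
It is a $Q$-bimodule map because $Q\subset P^c$, and hence $E(Q^c)\subset N$.
The products $qy$ with $q\in Q$ and $y\in Q^c$ span a $\sigma$-weakly dense subspace of $M$.
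So $P^c=E(M)=Q\vee N$, which equals $Q\hot N$ since $N\subset Q^c$.
\end{proof}

Let $\caB_0=\caB(\ell^2\oplus\ell^2)$, graded by $\Gamma_0=1\oplus(-1)$.
Let $\caB_1=\caB(\ell^2)\otimes\Cl_1$, where $\caB(\ell^2)$ is even and $\Cl_1$ is spanned by $1$ and an odd self-adjoint unitary $f$.

\begin{lem}\label{typeI}
Let $N$ be central, infinite-dimensional, a direct sum of type I factors, and suppose it contains an odd unitary.
Then $N$ is isomorphic to exactly one of $\caB_0$ and $\caB_1$.
Moreover $\caB_j\hot\Cl_1\cong\caB_{j+1}$, and every graded automorphism of $\caB_j$ is $\sAd(u)$ for a homogeneous unitary $u\in\caB_j$.
\end{lem}

\begin{proof}
If $N$ is a factor, its grading is implemented by a self-adjoint unitary in $N$.
The odd unitary exchanges the two eigenspaces, so both are infinite-dimensional and $N\cong\caB_0$.
Otherwise the center contains a nonzero odd self-adjoint element.
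Products of odd central elements are scalars, so the center is spanned by $1$ and an odd self-adjoint unitary $f$.
Then $N=N^{\rm ev}\oplus N^{\rm ev}f$, and the even part $N^{\rm ev}$ is isomorphic to the type I factor $N(1+f)/2$.
Hence $N\cong\caB_1$, which is not a factor.

The algebra $\caB_0\hot\Cl_1$ is generated by $\caB_0$ and the odd central element $\Gamma_0\hot f$, so it is of the second kind.
The algebra $\caB_1\hot\Cl_1\cong\caB(\ell^2)\otimes M_2(\bbC)$ is of the first kind.

A graded automorphism of $\caB_0$ is $\Ad(u)$ with $u$ homogeneous, and $\Ad(u)=\sAd(u\Gamma_0^{\partial u})$.
A graded automorphism of $\caB_1$ is $\Ad(u)$ on the even part, with $u$ even, and sends $f$ to $\pm f$.
It is $\sAd(u)$ or $\sAd(uf)$ according to the sign.
\end{proof}

\section{Proof of Theorem \ref{auto}}\label{autoapp}

We use the quasi-adiabatic flow of \cite{HW,BMNS} and follow the outline of Moon and Ogata \cite{MO}.
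A fermionic version is proved in \cite{BTW} under a stronger differentiability hypothesis than that of Definition \ref{pathdef}.
In Step 1, a positivity argument replaces the approximate units used in \cite{MO,BTW}.

Let $\omega_s$, $\tau^{(s)}_t$ and $\delta_s$ be the ground state, dynamics and generator of $\Phi(s)$.
By \cite[Lemma 2.3]{BMNS} there is an even real function $w$ with $\int w=1$, whose Fourier transform vanishes outside $(-\gamma,\gamma)$, and such that $w(t)=O(e^{-|t|^\nu})$ for every $\nu<1$.
Let $W$ be the odd function with $W(t)=\int_t^\infty w$ for $t>0$, and put
\[
\caJ_s(A)=\int w(t)\,\tau^{(s)}_t(A)\,dt,\qquad\caI_s(A)=\int W(t)\,\tau^{(s)}_t(A)\,dt.
\]
For local $A$, integration by parts gives
\begin{equation}\label{parts}
\delta_s\caI_s(A)=\caJ_s(A)-A.
\end{equation}
Let $Z(n)$ be the set of sites within distance $n$ of a finite set $Z$.
For even $A\in\caA_Z$, the bound (\ref{LR2}) with $e^{-r}F(r)$ gives $\|(\id-\Pi_{Z(n)})\tau^{(s)}_t(A)\|\le C|Z|\|A\|e^{v|t|-n}$.
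Splitting the integral at $|t|=n/2v$, we obtain
\begin{equation}\label{tails}
\|(\id-\Pi_{Z(n)})\caI_s(A)\|\le C_\nu|Z|\|A\|e^{-n^\nu}\qquad(0<\nu<1),
\end{equation}
uniformly in $s$, and the same bound for $\caJ_s$.
Call $B$ \emph{well localized} if $\|B-\Pi_{\Lambda_n}B\|=O(e^{-n^\nu})$ for all $\nu<1$.
For such $B$, the function $s\mapsto\omega_s(B)$ is differentiable, and we write $\dot\omega_s(B)$ for its derivative.

In Steps 1 and 2, $A$ is even, local and self-adjoint, and $0<s<1$.
By (\ref{tails}), $\caI_s(A)$ and $\caJ_s(A)$ are well localized.

\medskip\noindent\emph{Step 1: $\dot\omega_s(\caJ_s(A))=0$.}
The ground states form a face of the state space \cite[Section 5.3.3]{BR}, so the unique ground state $\omega_s$ is pure.
Every unit vector in $\ker H$ defines a ground state, so $\ker H$ is spanned by the cyclic vector.
By the gap condition and the choice of $w$, the self-adjoint element $D=\caJ_s(A)-\omega_s(A)$ annihilates this vector.
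Hence $\omega_s(|D|)=0$.

With $D_n=\Pi_{\Lambda_n}D$, operator monotonicity of the square root gives
\[
\bigl\||D|-|D_n|\bigr\|\le\|D^2-D_n^2\|^{1/2}\le\bigl(2\|D\|\,\|D-D_n\|\bigr)^{1/2}.
\]
Since $|D_n|\in\caA_{\Lambda_n}$, the element $|D|$ is well localized.
The function $r\mapsto\omega_r(|D|)$ is thus differentiable and nonnegative, and it vanishes at $r=s$.
Therefore $|\omega_r(D)|\le\omega_r(|D|)=o(|r-s|)$, and $\dot\omega_s(D)=0$.

\medskip\noindent\emph{Step 2: the derivative of the ground state.}
Put $B=\caI_s(A)$.
Since $B$ is well localized and $\delta_r$ is closed, $B$ lies in the domain of every $\delta_r$, and $\delta_r(B)=i\sum_Z[\Phi(Z;r),B]$.
This series and its termwise derivative in $r$ converge uniformly.
Ground states are stationary, so $\omega_r(\delta_rB)=0$ for all $r$.
Hence
\[
(\omega_r-\omega_s)(\delta_sB)=-\omega_r(\delta_rB-\delta_sB).
\]
Divide by $r-s$ and let $r\to s$, noting that $\omega_r\to\omega_s$ in the weak$^*$ topology.
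By (\ref{parts}) and Step 1,
\begin{equation}\label{flow}
\dot\omega_s(A)=i\sum_Z\omega_s\bigl([\dot\Phi(Z;s),\caI_s(A)]\bigr)
=-i\sum_Z\omega_s\bigl([\caI_s(\dot\Phi(Z;s)),A]\bigr).
\end{equation}
The second equality holds because $\omega_s$ is stationary and $W$ is odd.

\medskip\noindent\emph{Step 3: the interaction.}
With the convention $\Pi_{Z(-1)}=0$, define
\[
\Psi(X,s)=-\sum_{Z,\,n\ge0:\ Z(n)=X}(\Pi_{Z(n)}-\Pi_{Z(n-1)})\,\caI_s(\dot\Phi(Z;s)).
\]
The $n$th terms have norm $O(e^{-\sqrt n})$ by (\ref{tails}).
For each $n$, only $O((n+1)^2)$ contributing sets $Z$ have $x\in Z(n)$.
If also $y\in Z(n)$, then $|x-y|\le2n+R$, where $R$ bounds the range.
So (\ref{adm}) holds.
Moreover $\Psi(X,s)$ is continuous in $s$, since by (\ref{LR}) the finite-volume dynamics of $\Phi(s)$ converge uniformly in $s$.
Thus $\Psi$ is admissible, and it is $\beta$-invariant if the path is.
By linearity, (\ref{flow}) becomes
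\[
\dot\omega_s(A)=i\sum_X\omega_s([\Psi(X,s),A])\qquad\text{for all even local }A.
\]

\medskip\noindent\emph{Step 4: integration.}
Let $A\in\caA_Y$ be even, with $Y\subset\Lambda$ finite, and let $A_s=\tau^\Lambda_{1,s}(A)\in\caA_\Lambda$ be its finite-volume evolution under $\Psi$.
By Step 3 and (\ref{LR}),
\[
\Bigl|\frac d{ds}\omega_s(A_s)\Bigr|
=\Bigl|\sum_{X\not\subset\Lambda}\omega_s([\Psi(X,s),A_s])\Bigr|
\le C\|A\|\sum_{X\not\subset\Lambda}\|\Psi(X)\|\sum_{x\in X,\,y\in Y}F(|x-y|).
\]
The right-hand side is the tail of a convergent series, so it tends to $0$ as $\Lambda\uparrow\bbZ^2$.
Hence $\omega_1(A)=\omega_0(\tau^\Psi_{1,0}(A))$.
Both sides vanish on odd elements, so $\omega_1=\omega_0\circ\tau^\Psi_{1,0}$.\qed

\end{document}
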